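\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\At}{\widetilde{\mathcal{A}}^{*}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\title{Unstable modules as comodules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55S10}
\keywords{Steenrod algebra, unstable module, comodule, excess}

\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem that, at an odd prime, the
unstable modules over the Steenrod algebra are the comodules over a
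$\Z/2$--graded bialgebra. Starting from Milnor's description of the dual
Steenrod algebra, the argument needs one calculation on generators and one
application of coassociativity. It makes no use of admissible monomials,
of the Adem relations or of free unstable modules.
\end{abstract}

\maketitle

\section{Introduction}

The Steenrod algebra $\A$ over the field $\F=\F_p$ acts on the cohomology
of every space, and this action is \emph{unstable}. For $p$ odd, this means
that
\[
\beta^eP^im=0\qquad\text{whenever } 2i+e>|m|
\quad(e\in\{0,1\},\ i\geq 0).
\]
The graded left $\A$--modules with this property form the category $\U$.
Powell showed that instability can be built into Milnor's dual $\A^*$: on
replacing the constant $\xi_0=1$ by the square of a polynomial variable
$u$, one obtains a $\Z/2$--graded bialgebra $\At$ whose comodules are
exactly the unstable modules. This note gives a short, complete proof of
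that result.

\begin{THM}[Powell {\cite[Theorems 1 and 4.1.4]{p}}]\label{main}
For $p$ odd, $\U$ is equivalent to the category of graded right
$\At$--comodules, defined using the completed tensor product.
\end{THM}

No finiteness hypothesis is placed on the modules. The equivalence is an
isomorphism of categories; it is the identity on underlying graded vector
spaces and it respects tensor products.

The theorem is treated as a statement about poles at $u=0$. Every
$\A$--module is a comodule over $\At[u^{-1}]$. Instability says that the
terms of the coaction involving only $u$, $\tau_0$ and $\xi_1$ have no
pole; the theorem says that no term has a pole. To pass from the first
statement to the second, take the coproduct of a coefficient and keep only
$u,\tau_0,\xi_1$ in the left-hand factor. Modulo $u$, this operation shifts
the indices of the other generators down by one, so it is injective and
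cannot cancel a pole. By coassociativity, the result has no pole in the
left-hand factor when the module is unstable.

\subsection{Related results}

The proof in \cite{p} is an outline, in which the passage from the powers
of $\xi_1$ to arbitrary monomials is left as an exercise. That step can be
supplied by the theorem of Kraines \cite{kr} on excess in the Milnor basis.
The proof of Kraines's theorem given by Yamaguchi \cite[Section 1]{y} uses
the admissible basis, the behaviour of excess under the Adem relations and
under the coproduct, Milnor's triangular pairing between the two bases, and
a dimension count. Another route embeds the free unstable modules in the
cohomology of elementary abelian groups; this also begins with the
admissible basis (see \cite[Chapter 1]{s}).

The argument below replaces these steps by Lemma~\ref{poles}. It involves
no second basis, no ordering of monomials and no counting. The one result
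quoted is Milnor's structure theorem, which does not concern instability
and which the other proofs also assume. The vanishing of Milnor basis
elements of large excess comes out as a corollary.

The bialgebra $\At$ and its bigrading are taken from \cite{p}; the analogue
at the prime two goes back to Bisson and Joyal \cite{bj} and is implicit in
Kuhn \cite{k}. Encoding a grading by an invertible grouplike element is
standard; see, for instance, Thompson \cite{t}. The shift of indices is not
new either. It underlies the Mahowald exact sequences for Brown--Gitler
modules \cite[Sections 2.3 and 2.4]{s}, and formula \eqref{shift} is dual
to a congruence of Yamaguchi \cite[Lemma 2.1]{y}, which is the closest
earlier calculation. There it is derived from Milnor's product formula,
after the two bases have been compared. The point of this note is that the
shift can be read off from the coproduct of the generators, and that it
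proves the theorem by itself.

\subsection{Organization of the paper}

Section~\ref{sec-comod} fixes the definitions and rewrites the usual
duality between modules and comodules in homogeneous form.
Section~\ref{sec-proof} contains the proof of Theorem~\ref{main}, followed
by two complements. Section~\ref{sec-two} treats the prime two.

\section{The bialgebra and its comodules}\label{sec-comod}

In this section and the next, $p$ is odd. Graded vector spaces are
$\Z$--graded, parity is degree modulo $2$, and the Koszul sign rule is in
force.

\subsection{The bialgebra $\At$}

\begin{defn}[{\cite[Section 3]{p}}]
Let $\At=\Lambda(\tau_0,\tau_1,\dots)\otimes\F[u,\xi_1,\xi_2,\dots]$, with
the $\tau_i$ odd and the other generators even, and write $\xi_0=u^2$. The
counit $\epsilon$ is the algebra morphism which sends $u$ to $1$ and the
other generators to $0$. The coproduct is the algebra morphism given by
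$\Delta u=u\otimes u$ and
\begin{equation}\label{coproduct}
\Delta\tau_i=\tau_i\otimes u+\sum_{s=0}^{i}\xi_{i-s}^{p^s}\otimes\tau_s,
\qquad
\Delta\xi_j=\sum_{s=0}^{j}\xi_{j-s}^{p^s}\otimes\xi_s .
\end{equation}
Both morphisms extend to the localization $\LL=\At[u^{-1}]$, which contains
$\At$.
\end{defn}

\begin{thm}[Milnor {\cite[Theorems 2, 3 and 4a]{m}}]\label{milnor}
The graded dual of the Hopf algebra $\A$ is
$\A^*=\Lambda(\tau_0,\tau_1,\dots)\otimes\F[\xi_1,\xi_2,\dots]$, where
$|\tau_i|=2p^i-1$ and $|\xi_j|=2p^j-2$, with coproduct given by
\eqref{coproduct} at $u=1$. In the basis of $\A$ dual to the monomials, the
element dual to $\tau_0^e\xi_1^i$ is $\pm\beta^eP^i$.
\end{thm}

\begin{nota}
Let $q\colon\LL\to\A^*$ be the morphism which sets $u=1$. Give $u$,
$\tau_i$, $\xi_j$ the bidegrees $(1,1)$, $(2p^i,1)$, $(2p^j,2)$
respectively. For $B=\At$ or $\LL$, write $B_{k,n}$ for the part of
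bidegree $(k,n)$, and put $|a|=k-n$ for $a\in B_{k,n}$.
\end{nota}

A monomial of degree $k-n$ in $\A^*$ can be brought to bidegree $(k,n)$ by
exactly one power of $u$. Hence $q$ restricts to an isomorphism
\begin{equation}\label{homog}
\LL_{k,n}\cong(\A^{k-n})^*;
\end{equation}
this space is finite-dimensional, and is zero for $k<n$. Moreover,
\begin{equation}\label{matrix}
\Delta(\LL_{k,n})\subset
\bigoplus_{n\leq j\leq k}\LL_{k,j}\otimes\LL_{j,n},
\end{equation}
since this holds for the generators and for $u^{-1}$, and is preserved by
products. By \eqref{homog} and \eqref{matrix}, the coassociativity and
counit identities can be tested after applying $q$ to each factor. So
$\LL$ and $\At$ inherit these identities from $\A^*$, and are bialgebras.

\subsection{Graded comodules}

\begin{defn}\label{comodule}
Let $B=\At$ or $\LL$. A \emph{graded right $B$--comodule} is a graded
vector space $M$ with a linear map
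\[
\psi=(\psi_k)_{k\in\Z}\colon M\to M\hot B=\prod_k M^k\otimes B
\]
such that, for all $k,n$ and all $m\in M^n$, the element $\psi_k(m)$ lies
in $M^k\otimes B_{k,n}$, $(1\otimes\epsilon)\psi_n(m)=m$, and
\begin{equation}\label{coassoc}
(1\otimes\Delta)\psi_k(m)=\sum_{n\leq j\leq k}(\psi_k\otimes1)\psi_j(m).
\end{equation}
Morphisms are the linear maps of degree zero which commute with $\psi$.
\end{defn}

\begin{rem}
For $B=\At$ this is \cite[Definition 4.1.1]{p}, written in components. That
definition requires $(1\otimes\gamma)\psi(m)=m\otimes u^n$ for $m\in M^n$,
where $\gamma\colon\At\to\F[u]$ kills all generators other than $u$. For
$b\in B_{k,n}$ one has
\[
(\gamma\otimes1)\Delta b=u^k\otimes b,\qquad
(1\otimes\gamma)\Delta b=b\otimes u^n,\qquad
\gamma(b)=\epsilon(b)u^n .
\]
Applying $\gamma$ to each factor $B$ of the coassociativity identity in
turn, the first two equations show that the requirement forces
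$\psi_k(m)\in M^k\otimes B_{k,n}$. The third gives the converse. Finally,
$M$ vanishes in negative degrees, as is assumed in \cite{p}, by the counit
axiom and the fact that $B_{n,n}=0$ for $n<0$.
\end{rem}

\begin{prop}\label{dictionary}
The category of graded right $\LL$--comodules is isomorphic to the category
of all graded left $\A$--modules. The action and the coaction are related,
for $\theta\in\A^{k-n}$ and $m\in M^n$, by
\begin{equation}\label{action}
\theta m=(-1)^{k|\theta|}\sum\langle\theta,q(a)\rangle\,m',
\qquad\text{where }\psi_k(m)=\sum m'\otimes a .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{homog}, formula \eqref{action} is a bijection, natural in $M$,
between linear maps $M^n\to M^k\otimes\LL_{k,n}$ and linear maps
$\A^{k-n}\otimes M^n\to M^k$. The counit axiom corresponds to $1m=m$.

Take $\theta\in\A^{k-j}$ and $\theta'\in\A^{j-n}$, and pair the last two
factors of \eqref{coassoc} with $\theta\otimes\theta'$, by the rule
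$a\otimes a'\mapsto(-1)^{|\theta'||a|}
\langle\theta,q(a)\rangle\langle\theta',q(a')\rangle$.
The left side gives $(\theta\theta')m$ and the right side gives
$\theta(\theta'm)$, both with the sign $(-1)^{k(k-n)}$. These pairings
separate the points of $M^k\otimes\bigoplus_j\LL_{k,j}\otimes\LL_{j,n}$, so
coassociativity is equivalent to associativity.
\end{proof}

\section{Instability and poles}\label{sec-proof}

This section determines which $\LL$--comodules have coefficients in $\At$.

\subsection{Detecting poles}

\begin{nota}
Let $S=\Lambda(\tau_0)\otimes\F[u,\xi_1]$. Let $\pi\colon\LL\to S[u^{-1}]$
be the algebra morphism which fixes $u,\tau_0,\xi_1$ and kills the other
generators, and put
\[
\delta=(\pi\otimes1)\Delta\colon\LL\to S[u^{-1}]\otimes\LL .
\]
\end{nota}

\begin{lem}\label{poles}
If $a\in\LL$ and $\delta(a)\in S\otimes\LL$, then $a\in\At$.
\end{lem}

\begin{proof}
The morphism $\delta$ sends $\At$ into $S\otimes\LL$. Reducing the first
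factor modulo $u$ gives an algebra morphism
$\bar\delta\colon\At\to(S/uS)\otimes\LL$. In \eqref{coproduct}, only the
terms with first factor $\tau_0$ or a power of $\xi_1$ survive, so that
$\bar\delta(u)=0$ and, for $i\geq0$,
\begin{equation}\label{shift}
\bar\delta(\tau_0)=\tau_0\otimes u,\qquad
\bar\delta(\tau_{i+1})=\xi_1^{p^i}\otimes\tau_i,\qquad
\bar\delta(\xi_{i+1})=\xi_1^{p^i}\otimes\xi_i .
\end{equation}
Thus $\bar\delta$ sends the monomial
$\tau_0^{e_0}\tau_1^{e_1}\cdots\xi_1^{r_1}\xi_2^{r_2}\cdots$ to
\[
\pm\,\tau_0^{e_0}\xi_1^{N}\otimes
u^{e_0+2r_1}\,\tau_0^{e_1}\tau_1^{e_2}\cdots\xi_1^{r_2}\xi_2^{r_3}\cdots
\]
for some $N\geq0$. Up to sign this is a basis element, from which all the
exponents $e_i$ and $r_j$ can be recovered. Hence $\ker\bar\delta=u\At$.

Let $t\geq0$ be least such that $u^ta\in\At$. If $t>0$, then
$\delta(u^ta)=(u^t\otimes u^t)\delta(a)$ lies in $uS\otimes\LL$. Therefore
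$u^ta\in\ker\bar\delta=u\At$, which contradicts the choice of $t$.
\end{proof}

\subsection{Proof of the theorem}

The graded $\At$--comodules form the full subcategory of graded
$\LL$--comodules which satisfy condition (c) below. So Theorem~\ref{main}
follows from Proposition~\ref{dictionary} and the next result.

\begin{thm}\label{equiv}
For a graded $\A$--module $M$, with associated $\LL$--coaction $\psi$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is unstable;
\item[(b)] $(1\otimes\pi)\psi_k(M)\subset M^k\otimes S$ for all $k$;
\item[(c)] $\psi_k(M)\subset M^k\otimes\At$ for all $k$.
\end{enumerate}
\end{thm}

\begin{proof}
For $m\in M^n$, formula \eqref{action} and Theorem~\ref{milnor} give
\[
(1\otimes\pi)\psi(m)=\sum_{e,i}\pm\,\beta^eP^im\otimes
u^{\,n-2i-e}\,\tau_0^e\xi_1^i ,
\]
where the exponent of $u$ is forced by the bidegree. Hence (a) is
equivalent to (b). Clearly (c) implies (b).

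Assume (b). For $m\in M^n$, write
$\psi_k(m)=\sum_\alpha m_\alpha\otimes a_\alpha$, with the $m_\alpha$
linearly independent. Applying $1\otimes\pi\otimes1$ to \eqref{coassoc}
gives
\[
\sum_\alpha m_\alpha\otimes\delta(a_\alpha)
=\sum_{n\leq j\leq k}\bigl((1\otimes\pi)\psi_k\otimes1\bigr)\psi_j(m).
\]
By (b), the right side lies in $M^k\otimes S\otimes\LL$. So each
$\delta(a_\alpha)$ lies in $S\otimes\LL$, and Lemma~\ref{poles} shows that
$a_\alpha\in\At$.
\end{proof}

\subsection{Complements}

\begin{prop}
The equivalence of Theorem~\ref{main} respects tensor products.
\end{prop}

\begin{proof}
Write $\psi(x)=\sum x'\otimes a$ and $\psi(y)=\sum y'\otimes b$, and let
$\sum\theta'\otimes\theta''$ be the coproduct of $\theta\in\A$. The
coaction and the action on a tensor product are
\begin{align*}
\psi(x\otimes y)&=\sum(-1)^{|a||y'|}\,x'\otimes y'\otimes ab,\\
\theta(x\otimes y)&=\sum(-1)^{|\theta''||x|}\,\theta'x\otimes\theta''y .
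\end{align*}
The morphism $q$ is multiplicative and the product of $\A^*$ is dual to the
coproduct of $\A$. Hence, by \eqref{action}, both formulas give
\[
\theta(x\otimes y)=\sum(-1)^{|a||x'|+|b|(|a|+|x'|+|y'|)}
\langle\theta',q(a)\rangle\langle\theta'',q(b)\rangle\,x'\otimes y' .
\qedhere
\]
\end{proof}

\begin{cor}[cf.\ Kraines \cite{kr}]
Let $\theta$ be the Milnor basis element dual to the monomial
$\omega=\tau_0^{e_0}\tau_1^{e_1}\cdots\xi_1^{r_1}\xi_2^{r_2}\cdots$, and
put $d=\sum e_i+2\sum r_j$. If $M$ is unstable and $n<d$, then
$\theta M^n=0$.
\end{cor}

\begin{proof}
For $m\in M^n$, the coefficient of $u^{n-d}\omega$ in $\psi(m)$ is
$\pm\theta m$. It vanishes by Theorem~\ref{equiv}(c).
\end{proof}

\section{The prime two}\label{sec-two}

\subsection{The extended Milnor bialgebra}

Let $p=2$. A module is now unstable if $Sq^im=0$ for $i>|m|$. Milnor's
theorem states that $\A^*=\F_2[\xi_1,\xi_2,\dots]$, with $|\xi_j|=2^j-1$,
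with coproduct as in \eqref{coproduct} at $\xi_0=1$, and with $Sq^i$ dual
to $\xi_1^i$. Let $\mathcal{B}_2=\F_2[\xi_0,\xi_1,\dots]$, with the same
formula for the coproduct and with $\xi_j$ in bidegree $(2^j,1)$.

\begin{thm}[cf.\ \cite{bj,k,p}]
For $p=2$, the category $\U$ is isomorphic to the category of graded right
$\mathcal{B}_2$--comodules.
\end{thm}

\begin{proof}
Take $u=\xi_0$, $\LL=\mathcal{B}_2[u^{-1}]$ and $S=\F_2[u,\xi_1]$.
Proposition~\ref{dictionary} holds with the same proof. The morphism
$\bar\delta$ is given by $u\mapsto0$ and
$\xi_{i+1}\mapsto\xi_1^{2^i}\otimes\xi_i$, so its kernel is
$u\mathcal{B}_2$ and Lemma~\ref{poles} holds. Since
$(1\otimes\pi)\psi(m)=\sum_iSq^im\otimes u^{|m|-i}\xi_1^i$, the proof of
Theorem~\ref{equiv} applies unchanged.
\end{proof}

\begin{rem}
The bialgebra $\mathcal{B}_2$ represents the additive power series
$g(x)=\sum_j\xi_jx^{2^j}$ under composition, and $\delta$ corresponds to
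precomposition with $ux+\xi_1x^2$. In these terms, Lemma~\ref{poles}
reflects the fact that an additive series with no linear term is $g(x^2)$
for a unique additive series $g$.
\end{rem}

\end{document}
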